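# Random regular graphs have perfect 1-factorisations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Wormald's conjecture that, for fixed $d\ge3$, a random $d$-regular graph of even order asymptotically almost surely has a perfect 1-factorisation. More generally, the number of cycles formed by each pair of 1-factors can be prescribed arbitrarily. In random regular bipartite graphs, the only restriction is the classical parity obstruction.

## 1. Introduction

A 1-factorisation $\mathcal M=(M_1,\dots,M_d)$ of a $d$-regular graph is *perfect* if $M_i\cup M_j$ is a Hamilton cycle for all $i\ne j$. Such factorisations are hard to construct. Kotzig [K] conjectured that $K_n$ has one for every even $n$, but the only known infinite families of orders are $p+1$ and $2p$ with $p$ prime. Cheng and Sgueglia [CS] recently obtained $(1-o(1))n$ pairwise Hamiltonian factors in $K_n$.

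Bipartite graphs have a parity obstruction. Suppose the parts have size $m$ and $M_i\cup M_j$ has $c_{ij}$ cycles. The permutation $M_j^{-1}M_i$ has sign $(-1)^{m-c_{ij}}$, so
$$c_{ij}+c_{jk}+c_{ik}\equiv m\pmod 2\quad\text{for all distinct }i,j,k.\tag{1}$$
This argument goes back to Laufer [L]. Behague [B] used it to show that the graph $G[\mathcal M]$ of Hamiltonian pairs is bipartite when $m$ is even. She asked which graphs occur as $G[\mathcal M]$ for hypercubes, and realised every complete bipartite graph except $K_{3,3}$. Lambard [La] has since realised that one.

We show that for almost all regular graphs of fixed degree there is no other obstruction. The central case is a 1999 conjecture of Wormald [W], still listed as open in November 2026 by Glock, Lichev and Sgueglia [GLS]. Throughout, $d\ge3$ is fixed, $n=2m\to\infty$, and "a.a.s." means with probability tending to 1.

**Theorem 1.** *A uniformly random $d$-regular graph on $n$ vertices a.a.s. has a perfect 1-factorisation. The number of them, divided by $n^{-d(d-1)/4}(d!/d^{d/2})^n$, converges in distribution to an almost surely positive limit.*

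**Theorem 2.** *Fix positive integers $c_{ij}$, one for each pair $\{i,j\}\subset[d]$.*

*(a) A uniformly random $d$-regular graph on $n$ vertices a.a.s. has a 1-factorisation in which every $M_i\cup M_j$ has exactly $c_{ij}$ cycles.*

*(b) The same holds for a uniformly random $d$-regular bipartite graph with parts of size $m$, as $m\to\infty$ through values satisfying (1).*

Thus a random regular bipartite graph with $m$ odd a.a.s. has a perfect 1-factorisation. Taking $c_{ij}\in\{1,2,3\}$ also answers Behague's question for almost all regular bipartite graphs. Every graph on $[d]$ occurs as $G[\mathcal M]$ when $m$ is odd, and exactly the bipartite graphs occur when $m$ is even.

**Theorem 3.** *The probability that $d$ independent uniform perfect matchings on $n$ points pairwise form Hamilton cycles is $(1+o(1))(\pi/(2n))^{d(d-1)/4}$.*

Our methods need fixed degree. They do not settle Kotzig's conjecture or Behague's remaining questions about hypercubes.

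**Previous results.**

- Random regular graphs are a.a.s. Hamiltonian (Robinson and Wormald [RW]). For even order they a.a.s. have a 1-factorisation (Janson [J]; Molloy, Robalewska, Robinson and Wormald [MRRW]).
- They a.a.s. decompose into Hamilton cycles and at most one perfect matching (Kim and Wormald [KW]; see [GKW] for bipartite graphs). This gives $\lfloor d/2\rfloor$ Hamiltonian pairs out of $\binom d2$.
- Theorem 3 for $d=3$ follows from [KW]. For general $d$, Glock and Sgueglia [GS] obtained the order of magnitude.
- Any fixed number of pairwise Hamiltonian matchings can be found in binomial random graphs [GS], even at the hitting time for the required minimum degree [GLS]. Those graphs have average degree of order $\log n$, so almost all their edges are spare. Here every edge must be used.

**Method.** We use small subgraph conditioning. This requires the exact asymptotic probability that two overlapping 1-factorisations are both perfect. To find it, we cut $k$ random edges and restore them one at a time, tracking how the two-coloured paths pair up the loose ends. Related edge-by-edge analyses appear in [KW, GS].

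The difficulty is the end of this process. We show that there the pairings have two kinds of symmetry. One is exact and acts on all pairings at once. The other is approximate and acts on a single pairing. Together they force the pairings to be nearly independent and uniform, apart from their signs in the bipartite case.

Besides standard concentration and limit theorems, we use two published results. We write $H$ for entropy and $\mathrm{KL}$ for relative entropy.

**Theorem A** (small subgraph conditioning [RW], in the form of [J, Theorem 1]). *Let nonnegative integer variables $X_\ell$ converge jointly to independent Poisson variables with means $\lambda_\ell>0$. Let $Z\ge0$ with $\mathbb EZ>0$. Suppose that under the measure with density $Z/\mathbb EZ$ they converge jointly to independent Poisson variables with means $\lambda_\ell^*\ge0$, and that*
$$\frac{\mathbb EZ^2}{(\mathbb EZ)^2}\to\exp\sum_\ell\frac{(\lambda^*_\ell-\lambda_\ell)^2}{\lambda_\ell}<\infty .$$
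*Then $Z/\mathbb EZ$ converges in distribution, jointly with the $X_\ell$. Its limit is almost surely positive on the event that $X_\ell=0$ whenever $\lambda_\ell^*=0$.*

**Theorem B** (Bristiel and Caputo [BC]). *Let $\mu$ be the law of a random permutation $\varphi$ of $[d]$, and let $\mu_i$ be the law of $\varphi(i)$. Then*
$$\sum_i\mathrm{KL}(\mu_i\|\mathrm{unif})\le\beta\,\mathrm{KL}(\mu\|\mathrm{unif}),\qquad \beta=\frac{d\log d}{\log d!}.$$

Note that $\beta<2$ for $d\ge3$. We write "w.o.p." for "with probability $1-n^{-\omega(1)}$". Distances between laws are total variation distances.

## 2. The coloured model

We treat the *ordinary* and *bipartite* cases together, putting $\theta=1/2$ and $\theta=1$ respectively. Let $r\in\{1,2\}$ be the number of simultaneous edge colourings.

- A *type* is an element of $T=[d]^r$.
- A *kind* is a possible set of types at a vertex. For $r=1$ the only kind is $[d]$. For $r=2$ the kinds are the sets $\{(i,\varphi(i)):i\in[d]\}$, which we identify with permutations $\varphi$ of $[d]$.
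- A *factor* $s$ is the set of types having a specified coordinate in a specified pair $\{i,j\}$. Put $c_s=c_{ij}$. Let $S$ be the set of factors, so that $|S|=r\binom d2$.

Every kind meets every factor in exactly two types. Since $d\ge3$, no factor contains another, and the following holds.

**(C)** *The graph on a factor $s$ that joins two types when they lie in a common kind is connected.*

Indeed, this graph is a single edge or $K_{d,d}$ minus a perfect matching.

Assign a kind to each of $n$ vertices, and give each vertex one half-edge of each type in its kind. In the bipartite case there are $m$ left and $m$ right vertices. Let $n_\varphi$ count the vertices of kind $\varphi$, and let $N_\tau$ count the half-edges of type $\tau$. We require each $N_\tau$ to be even, and in the bipartite case to be split equally between the sides.

The *profile* $\mathbf n$ lists the numbers of vertices of each kind, separately for the two sides in the bipartite case. It is *central* if each entry is within $n^{2/3}$ of its value under equal division among the kinds. For $r=1$ there is only one profile.

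Form a multigraph $G$ by matching the half-edges of each type uniformly and independently, left to right in the bipartite case. The edges with types in $s$ form a 2-factor $F_s$. Define
$$w=\prod_{s\in S}\Big(c_s!\prod_{C\text{ a cycle of }F_s}\frac{|C|}{n}\Big)$$
if every $F_s$ has exactly $c_s$ cycles, all of length at least $n/\log n$. Otherwise put $w=0$. Then $0\le w\le1$. When all $c_s=1$, the weight $w$ is the indicator that every $F_s$ is a Hamilton cycle.

**Parity.** In the bipartite case, let $z(G)\in\mathbb F_2^S$ list the numbers of cycles of the $F_s$ modulo 2. Exchanging the right ends of two edges of type $\tau$ adds $(\mathbf 1_{\tau\in s})_s$ to $z(G)$. Let $V$ be the span of these vectors. Such exchanges connect all outcomes, and a random exchange of a given type preserves the distribution of $G$. Hence $z(G)$ is uniform on a coset of $V$ determined by the profile. Put
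$$\psi=2^{|S|}\,\mathbb P\big(z(G)\equiv(c_s)_s\big).$$
In the ordinary case put $\psi=1$.

**Short cycles.** Let $X_\ell$ count the cycles of length $\ell$. The number of proper $d$-edge-colourings of an $\ell$-cycle, and the number that use only two colours, are
$$a_\ell=(d-1)^\ell+(-1)^\ell(d-1),\qquad b_\ell=d(d-1)\mathbf 1_{\ell\text{ even}}.$$
Let $\chi_\ell=1$ in the ordinary case and $\chi_\ell=2\cdot\mathbf 1_{\ell\text{ even}}$ in the bipartite case. Set
$$\lambda_\ell=\frac{\chi_\ell(d-1)^\ell}{2\ell},\qquad \lambda^*_\ell=\frac{\chi_\ell(a_\ell-b_\ell)}{2\ell},$$
$$\kappa_1=1,\qquad \kappa_2=\exp\sum_{\ell\ge1}\frac{\chi_\ell\, b_\ell\,(b_\ell-2(d-1))}{2\ell(d-1)^\ell}.$$

Sections 3 and 4 prove the main estimate.

**Proposition 4.** *Uniformly over central profiles,*
$$\mathbb Ew=(\kappa_r\psi+o(1))\prod_{s\in S}\frac{\theta^{c_s-1}\,\Gamma(1+\theta)}{(c_s-1)!\;m^\theta}.$$
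*If $r=1$ and $\psi\ne0$, then under the measure with density $w/\mathbb Ew$ the $X_\ell$ converge jointly to independent Poisson variables with means $\lambda_\ell^*$.*

Theorem 3 is the ordinary case with $r=1$ and all $c_s=1$.

## 3. Positions in different 2-factors are nearly independent

Put $\eta=1/(20|S|)$ and $R=\lceil n^{1-\eta}\rceil$. Divide every cycle of $F_s$ with at least $R$ vertices into *arcs* of between $R$ and $2R$ consecutive vertices. Number the arcs of $F_s$ from 1; there are at most $n^\eta$ of them. Vertices on shorter cycles get the number 0. In the ordinary case, also orient every cycle. Make these choices by a fixed rule depending only on $G$.

The *$s$-tag* of a half-edge of $F_s$ is the number of its vertex. In the ordinary case the tag also includes a sign, recording whether the half-edge is outgoing or incoming. The *opposite* of a tag has the sign reversed. In the bipartite case each tag is its own opposite.

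Let $\alpha_s$ be the law of the $s$-tag of a uniform half-edge of $F_s$. It is invariant under taking opposites. Let $\nu_\tau$ be the joint law of the $s$-tags, for $s\ni\tau$, of a uniform half-edge of type $\tau$.

**Lemma 5.** *W.o.p., every $\nu_\tau$ is within $O(n^{-1/4})$ of $\bigotimes_{s\ni\tau}\alpha_s$.*

The proof starts with a first-moment entropy bound of a familiar kind (compare [BS]), and then uses near-equality in Shearer's inequality. For a single colouring, a related property called shuffledness appears in [GLS].

*Proof.* A *tagging* is any assignment of tags, with numbers at most $n^\eta$, in which the two $s$-tags at each vertex are opposite for every $s$. An edge is *defective* if, for some $s$, its two $s$-tags are not opposite. The true tagging has at most $|S|n^\eta$ defective edges.

Each vertex has $O(n^{1/20})$ possible configurations of tags. Given a tagging, let $\mu_\varphi$ be the empirical law of these configurations on vertices of kind $\varphi$. Let $\mu_{\varphi,\tau}$ be its marginal on the half-edge of type $\tau$. Then $N_\tau\nu_\tau=\sum_{\varphi\ni\tau}n_\varphi\mu_{\varphi,\tau}$.

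At most $\exp\sum_\varphi n_\varphi H(\mu_\varphi)$ taggings have given laws $(\mu_\varphi)$. A fixed tagging has at most $|S|n^\eta$ defective edges with probability at most
$$\exp\Big(-\tfrac12\sum_\tau N_\tau H(\nu_\tau)+O(n^{1/20}\log n)\Big).$$
To see this, choose the defective edges in $\exp O(n^\eta\log n)$ ways. Suppose that $t_x$ half-edges of type $\tau$ with tag vector $x$ remain. They have at most $\prod_x(t_x!)^{1/2}$ matchings without defects in the ordinary case, and at most $\prod_x\lfloor t_x/2\rfloor!$ in the bipartite case. Divide by $(N_\tau-1)!!$ or $(N_\tau/2)!$ respectively, and apply Stirling's formula.

There are $\exp O(n^{1/20}\log n)$ possible families $(\mu_\varphi)$. By a union bound, w.o.p. the true tagging satisfies
$$\Delta:=\sum_\tau N_\tau H(\nu_\tau)-2\sum_\varphi n_\varphi H(\mu_\varphi)\le n^{1/2}.$$
We can rewrite $\Delta$ as
$$\Delta=\sum_\varphi n_\varphi\Big(\Delta_\varphi+\sum_{\tau\in\varphi}\mathrm{KL}(\mu_{\varphi,\tau}\|\nu_\tau)\Big),\qquad \Delta_\varphi=\sum_{\tau\in\varphi}H(\mu_{\varphi,\tau})-2H(\mu_\varphi).\tag{2}$$

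Fix $\varphi$ and $\tau\in\varphi$. For each pair $e\subset\varphi$, let the *block* $Y_e$ consist of the $s$-tags with $s\cap\varphi=e$ at a uniform vertex of kind $\varphi$. Order the blocks so that those with $\tau\in e$ come first. Let $h_e$ be the entropy of $Y_e$ given all earlier blocks. The chain rule gives $H(\mu_\varphi)=\sum_eh_e$ and $H(\mu_{\varphi,\tau})=\sum_{e\ni\tau}h_e$. For $\sigma\in\varphi\setminus\{\tau\}$ it gives
$$H(\mu_{\varphi,\sigma})\ge H(Y_{\{\tau,\sigma\}})+\sum_{e\ni\sigma,\ \tau\notin e}h_e.$$
Summing, we obtain
$$\Delta_\varphi\ge\sum_{e\ni\tau}H(Y_e)-H(\mu_{\varphi,\tau}).$$
The right side is the relative entropy of $\mu_{\varphi,\tau}$ with respect to the product of its block marginals.

So the terms inside the bracket in (2) are nonnegative, and each is $O(n^{-1/2})$. Write $\approx$ for distance $O(n^{-1/4})$. By Pinsker's inequality, for every $\varphi\ni\tau$ we have $\nu_\tau\approx\mu_{\varphi,\tau}$, and $\nu_\tau\approx$ the product of its marginals on the blocks of $\varphi$.

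If $r=1$, each block is a single coordinate. If $r=2$ and $\tau=(i,j)$, a block consists of the two coordinates $\{i,k\}\times[d]$ and $[d]\times\{j,\varphi(k)\}$. Since $d\ge3$, some $\varphi'\ni\tau$ has $\varphi'(k)\ne\varphi(k)$, and it puts these coordinates in different blocks. In both cases we conclude that $\nu_\tau\approx\bigotimes_{s\ni\tau}\nu_{\tau,s}$, where $\nu_{\tau,s}$ is the marginal on coordinate $s$.

It remains to identify these marginals. There are only $O(n^\eta)$ defective edges, so $\nu_{\tau,s}\approx$ its opposite. If $s\cap\varphi=\{\tau,\sigma\}$, the $s$-marginals of $\mu_{\varphi,\tau}$ and $\mu_{\varphi,\sigma}$ are opposite, so $\nu_{\tau,s}\approx\nu_{\sigma,s}$. By (C), this holds for all $\tau,\sigma\in s$. Finally, $\alpha_s$ is a convex combination of the $\nu_{\tau,s}$. ∎

## 4. Proof of Proposition 4

Fix a small $\delta>0$ and put $K=\lfloor\delta dm\rfloor$. We let $n\to\infty$ first and $\delta\to0$ afterwards. Implicit constants may depend on $\delta$, except in Lemma 7 and in terms written $O(\delta)$.

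### 4.1 Marks

List the edges of each type in uniformly random order. Interleave the lists, cycling through the types, to obtain $e_1,\dots,e_K$. Let $U$ be the set of these $K$ edges. Name the halves of $e_j$ as $(j,+)$ and $(j,-)$. Do this at random in the ordinary case, and with $+$ on the left in the bipartite case.

At *level* $k\le K$, the edges $e_1,\dots,e_k$ are the *marks* and their named halves are the *terminals*. Let $k_\tau$ count the marks of type $\tau$, and let $k_s$ count the marks in $F_s$. These numbers are deterministic, with $k_\tau=k/|T|+O(1)$ and $k_s=2k/d+O(1)$.

Cutting the marks breaks $F_s$ into paths and unmarked cycles. The paths define a perfect matching $W_s$ on the terminals in $F_s$. In the bipartite case, orient $F_s$ with its smaller colour going from left to right. Then $W_s$ matches heads of marks to tails of marks, and we also view it as the permutation sending each mark to the next.

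Let $B$ be an event determined by $G-U$. Define
$$A_k=B\cap\{\text{every cycle of every }F_s\text{ contains one of }e_1,\dots,e_k\},\qquad p_k=\mathbb P(A_k).$$
We only use events $B$ for which $p_K$ is bounded away from zero.

The exact symmetry is the following.

**(S)** *Permute the names of the terminals of one type, preserving signs in the bipartite case, and re-pair them according to their new names. This preserves the distribution and the unmarked edges, and hence preserves $A_k$. It applies the same permutation to all the matchings $W_s$.*

**Lemma 6.** *If $B$ is the sure event, then $p_K\to\kappa_r(\delta)\,(\delta(2-\delta))^{\theta|S|}$, where $\kappa_r(\delta)\to\kappa_r$ as $\delta\to0$. If also $r=1$, then given $A_K$, the cycle counts of $G-U$ converge jointly to independent Poisson variables with means $(1-\delta)^\ell\lambda^*_\ell$.*

*Proof.* Fix a cyclic sequence of $\ell$ types in which consecutive types differ in every coordinate. The expected number of rooted oriented cycles with this sequence tends to $\chi_\ell(d-1)^{-(r-1)\ell}$. For $r=2$, this is because asymptotically a proportion $1/d$ of the vertices carry a given type, and a proportion $1/(d(d-1))$ carry two given consecutive types. Such a cycle avoids $U$ with probability tending to $(1-\delta)^\ell$.

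In the joint factorial moments of these counts, vertex-disjoint cycles contribute the product of the means. Overlapping cycles span more edges than vertices and contribute $O(1/n)$. So the counts converge to independent Poisson variables.

A cycle lies in some $F_s$ exactly when some coordinate uses only two colours. The limiting mean number of such $\ell$-cycles in $G-U$ is therefore
$$\frac{\chi_\ell(1-\delta)^\ell}{2\ell}\cdot\frac{a_\ell^r-(a_\ell-b_\ell)^r}{(d-1)^{(r-1)\ell}}.$$
The second fraction equals $b_\ell$ for $r=1$, and $2b_\ell-b_\ell(b_\ell-2(d-1))/(d-1)^\ell$ for $r=2$. Also
$$\sum_\ell\frac{\chi_\ell b_\ell(1-\delta)^\ell}{2\ell}=-\theta\binom d2\log(\delta(2-\delta)).$$

This gives both claims, once we show that long unmarked cycles of $F_s$ can be ignored. For $\ell\le\sqrt n$, the expected number of $\ell$-cycles in $F_s$ is $O(1)$, since a path traced from a given half-edge closes at step $\ell$ with probability $O(1/n)$. There are at most $n$ longer cycles. An $\ell$-cycle avoids $U$ with probability at most $(1-\delta/2)^\ell$. So the probability of an unmarked cycle longer than $L$ is $O((1-\delta/2)^L)+o(1)$. ∎

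Let $\tau$ be the type of $e_k$. Write $e_k\in W_s$ if $W_s$ pairs the two terminals of $e_k$. Then
$$p_{k-1}/p_k=\mathbb P(e_k\notin W_s\text{ for all }s\ni\tau\mid A_k).\tag{3}$$
By (S), this ratio is at least $1-|S|/k_\tau$. Choose a constant $k_0$ such that at level $k_0$ every type has at least $2|S|+\max_sc_s$ marks. Then $p_k\ge n^{-O(1)}$ for $k_0\le k\le K$. In particular, **an event that holds w.o.p. still holds w.o.p. given $A_k$.**

Define
$$u(j)=\prod_{i=2}^j\Big(1-\frac{\theta}{i-1+\theta}\Big)\sim\Gamma(1+\theta)j^{-\theta},\qquad q_k=p_k\prod_{s\in S}u(k_s).$$
We will show that $q_k$ is nearly constant. Put $\gamma=\eta/5$.

### 4.2 Many marks

**Lemma 7.** *For $n^\gamma\le k\le K$, we have $q_{k-1}/q_k=1+O(n^{-1}+k^{-4/3})$. For large $n$, the implied constant is independent of $\delta$.*

*Proof.* We first work without conditioning. Fix $s$ and $\sigma\in s$. Call a terminal in $F_s$ *early* if its path contains no unmarked edge of type $\sigma$. Put $b=k^2/n+k^{2/3}$. We claim that w.o.p. there are $O(b)$ early terminals.

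Place the terminals one at a time. Each lands on a vertex already carrying a terminal with conditional probability $O(k/n)$. Then trace the paths from the terminals in $F_s$ in turn. Reveal one edge per step, and stop a path when it reaches a terminal or a half-edge of type $\sigma$.

For a small $\varepsilon=\varepsilon(d)$, during the first $\varepsilon n$ steps a positive proportion of the vertices of every kind, on each side, is untouched. So each step reaches a vertex carrying a terminal with probability $O(k/n)$. It reaches any prescribed kind containing the current type with probability $\Omega(1)$. By (C), the current path stops within the next $|T|$ steps with probability $\Omega(1)$.

By Chernoff's bound, w.o.p. the tracing ends within $O(k)$ steps, which is less than $\varepsilon n$ for small $\delta$. Also w.o.p. only $O(b)$ placements or steps land on a vertex already carrying a terminal. Each path with early ends accounts for one of these, which proves the claim.

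Now condition on the positions of the terminals and on all edges of types other than $\sigma$. The terminals that are not early lead to distinct unpaired half-edges of type $\sigma$. By symmetry among these half-edges, $W_s$ restricted to those terminals is a uniform perfect matching. In the bipartite case it is a uniform bijection from heads to tails.

Azuma's inequality for random matchings now shows that w.o.p. $W_s$ has $k_\tau^2/k_s+O(b)$ pairs with both terminals of type $\tau$, for each $\tau\in s$. Given $s'\ne s$, choose $\sigma\in s\setminus s'$. The conditioning then determines $W_{s'}$, and the same argument gives $|W_s\cap W_{s'}|=O(b)$ w.o.p.

Both estimates persist given $A_k$. Let $\tau$ be the type of $e_k$. There are $k_\tau^2/\theta+O(k)$ pairs of terminals of type $\tau$ that could form an edge, and (S) permutes them transitively. Hence, for distinct $s,s'\ni\tau$,
$$\mathbb P(e_k\in W_s\mid A_k)=\theta/k_s+O(b/k^2),\qquad \mathbb P(e_k\in W_s\cap W_{s'}\mid A_k)=O(b/k^2).$$
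The lemma follows from (3) and the Bonferroni inequalities. ∎

### 4.3 Few marks

In this subsection, $k_0\le k\le n^\gamma$.

**Lemma 8.** *Given $A_k$, the probability that some path between terminals in some $F_s$ has at most $L$ vertices is $O(k^2L/n)$.*

*Proof.* Fix $s$ and a terminal $t$ on a mark $e$ of type $\tau\in s$. Let $Q$ be the event that the path from $t$ in $F_s$ has at most $L$ vertices. Let $A'\subseteq A_k$ be the event that $B$ holds and the marks other than $e$ meet every cycle of every $F_{s'}$.

Using (S), exchange the other terminal of $e$ with a uniform terminal of type $\tau$ different from $t$, of sign opposite to $t$ in the bipartite case. This preserves $A_k\cap Q$. There are at least $2|S|$ choices, and at most $|S|$ of them result in $e\in W_{s'}$ for some $s'$. Therefore $\mathbb P(A_k\cap Q)\le2\,\mathbb P(A'\cap Q)$.

Condition on $G$, $U$ and the other marks. These determine whether $A'$ holds, and leave $e$ uniform among $\Omega(n)$ edges. On $A'\cap Q$, the edge $e$ is within distance $L$ of another mark along $F_s$, which leaves $O(kL)$ choices. Thus $\mathbb P(A'\cap Q)=O(kL/n)\,p_k$. Now sum over $s$ and $t$. ∎

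Let $y_{j,s}$ be the $s$-tag of the terminal $(j,+)$, for each mark $e_j$ and each factor $s$ containing its type. Call the array $y$ *separated* if, in each column $s$, the arc numbers are nonzero and distinct. If $y$ is not separated, some path has at most $2R$ vertices. Lemma 8 therefore gives
$$\mathbb P(y\text{ is not separated}\mid A_k)=O(k^2n^{-\eta}).\tag{4}$$

Call $(G,U)$ *good* if the following holds for every type $\tau$ and tag vector $x$. The $+$ half of a uniform edge of $U$ of type $\tau$ has tag vector $x$ with probability $\prod_{s\ni\tau}\alpha_s(x_s)+O(n^{-1/4})$. By Lemma 5 and Hoeffding's inequality for sampling without replacement, $(G,U)$ is good w.o.p. In the bipartite case we also use that the two halves of a non-defective edge have equal tags.

Given $(G,U)$, the marks of each type are sampled from $U$ without replacement. If $x$ has no arc number 0, then $\prod_s\alpha_s(x_s)=\Omega(n^{-1/20})$. So for good $(G,U)$ and every separated array $y$,
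$$\mathbb P(y\mid G,U)=\big(1+O(kn^{-1/5})\big)\prod_{j,s}\alpha_s(y_{j,s}).\tag{5}$$

Define a reference family $W^*=(W_s^*)$ as follows. In the ordinary case, the $W^*_s$ are independent uniform perfect matchings. In the bipartite case, first sample $z$ with the law of $z(G)$. Then choose the $W_s^*$ independently and uniformly among the permutations whose number of cycles has parity $z_s$.

**Lemma 9.** *The law of $W=(W_s)$ given $A_k$ is within $O(k^3n^{-\eta})$ of the law of $W^*$.*

*Proof.* The *cost* of a bijection of the state space is the distance by which it moves the law of $W$ given $A_k$. Cost is subadditive under composition. The maps in (S) have cost zero.

For separated $y$, the pair $(G,U)$ and the column $s$ determine $W_s$. The arc numbers give the cyclic order of the marks on each cycle, and in the ordinary case the signs give their directions. Given $(G,U)$, the event $A_k$ depends only on the set of arcs in each column.

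Permute the entries of a single column $s$, and in the ordinary case reverse any of their signs. This preserves separation, the event $A_k$, and the product in (5). It relabels the marks in $W_s$, reversing some of them, and leaves every other $W_{s'}$ unchanged. The relabelling need not preserve types. Call such a map *local*. By (4) and (5), every local map has cost $O(k^2n^{-\eta})$.

*Ordinary case.* Reversing one mark transposes its two terminals in $W_s$ alone. Conjugating by maps from (S) gives every transposition of two terminals of the same type, still acting on $W_s$ alone. Conjugating further by a local map that exchanges two marks gives the transpositions of terminals of different types.

So every transposition in one coordinate costs $O(k^2n^{-\eta})$. Every element of the product over $s$ of the full symmetric groups on terminals therefore costs $O(k^3n^{-\eta})$. Averaging over this transitive group proves the lemma in this case.

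*Bipartite case.* A local map conjugates the permutation $W_s$ alone by an arbitrary $h$. Let $e,f$ be marks of type $\tau\in s$, and let $t=(e\,f)$. The map from (S) that exchanges their right terminals multiplies every $W_{s'}$ with $s'\ni\tau$ by $t$, on a side determined by $s'$ and $\tau$.

The commutator of these two maps fixes every coordinate except $s$, and multiplies $W_s$ by a product of $t$ and $hth^{-1}$. For $h=(f\,g)$, with $g$ a third mark, this product is a 3-cycle. Further conjugation by local maps gives multiplication on that side by any 3-cycle, at cost $O(k^2n^{-\eta})$.

Averaging over the product of the alternating groups moves the law by $O(k^3n^{-\eta})$, and makes the coordinates independent and uniform given their signs. On $A_k$, the permutation $W_s$ has as many cycles as $F_s$. By (S), $z(G)$ is still uniform on its coset given $A_k$. So the averaged law is that of $W^*$. ∎

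Take a uniform matching or permutation on $j$ marks, and restore the marks in the order $j,j-1,\dots,1$. Mark $i$ closes a cycle with probability $\theta/(i-1+\theta)$, independently of the past. For a uniform permutation of at least three points, conditioning on its sign does not change the probability that a given point is fixed. So (3) and Lemma 9 give
$$q_{k-1}/q_k=1+O(k^3n^{-\eta})\qquad(k_0<k\le n^\gamma).$$
These errors sum to $O(n^{4\gamma-\eta})=o(1)$. Together with Lemma 7, this gives
$$q_{k_0}=(1+O(\delta)+o(1))\,q_K.\tag{6}$$

### 4.4 Completing the proof

Work at level $k=k_0$. Let $E$ be the event that $B$ holds, every $F_s$ has exactly $c_s$ cycles, and its first $c_s$ marks lie on different cycles. Then $E\subseteq A_k$. On $A_k$, the event $E$ says that for each $s$, exactly the first $c_s$ marks close cycles in the restoring process.

For a uniform matching or permutation, that has probability $u(k_s)\theta^{c_s-1}/(c_s-1)!$. Conditioning a permutation on the correct sign doubles this probability. Hence Lemma 9 gives
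$$\mathbb P(E)=(\psi+o(1))\,q_{k_0}\prod_s\frac{\theta^{c_s-1}}{(c_s-1)!}.\tag{7}$$

We now compare $E$ with $w$. Lemma 8 with $L=n/\log n$ gives $\mathbb P(E,\ w=0)=o(p_{k_0})$.

Suppose instead that $(G,U)$ is good, $B$ holds and $w>0$. Then no vertex has arc number 0. An array sampled from the product law in (5) is therefore separated with probability $1-O(n^{-\eta})$. It follows that the law of $y$ given $(G,U)$ is within $O(n^{-\eta})$ of the product law. Under the product law, the probability that for every $s$ the first $c_s$ entries lie on different cycles is exactly $w$. As $w\ge(\log n)^{-O(1)}$, we get $\mathbb P(E\mid G,U)=(1+o(1))w$. Thus
$$\mathbb E[w\mathbf 1_B]=\mathbb P(E)+o(p_{k_0}).$$
Combining this with (6), (7) and $K_s\sim2\delta m$ gives
$$\mathbb E[w\mathbf 1_B]=(\psi+O(\delta)+o(1))\;p_K\prod_s\frac{\theta^{c_s-1}\,\Gamma(1+\theta)}{(c_s-1)!\,(2\delta m)^\theta}.\tag{8}$$
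Take $B$ to be the sure event, apply Lemma 6, and let $\delta\to0$. This proves the first assertion of Proposition 4.

For the second, fix $x=(x_1,\dots,x_L)$ having positive probability under the claimed Poisson law. Let $B$ be the event that $G-U$ has exactly $x_\ell$ cycles of length $\ell$ for each $\ell\le L$. By Lemma 6, $p_K$ is bounded away from zero, and (8) gives
$$\frac{\mathbb E[w\mathbf 1_B]}{\mathbb Ew}=(1+O(\delta)+o(1))\prod_{\ell\le L}\mathbb P\big(\mathrm{Po}((1-\delta)^\ell\lambda_\ell^*)=x_\ell\big).$$
Given $G$, select $1+\sum_\ell x_\ell$ cycles of length at most $L$, or all of them if there are fewer. With probability $1-O_x(\delta)$ they all avoid $U$. In that case, $B$ holds if and only if $(X_1,\dots,X_L)=x$. Letting $\delta\to0$ completes the proof. ∎

## 5. The second moment

We use the configuration model. Each of $n$ vertices has $d$ half-edges, and these are paired uniformly at random, left to right in the bipartite case. It is standard (see [W]) that the $X_\ell$ converge jointly to independent Poisson variables with means $\lambda_\ell$. Conditioning on $X_1=X_2=0$ gives the uniform simple graph. In the bipartite case we use only even $\ell$, and we assume (1).

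Let $Y$ count the ordered 1-factorisations, and let $Z$ be the sum of their weights $w$, defined as for $r=1$. An ordered pair of 1-factorisations gives every vertex a kind, and so has a profile with $r=2$. Its weight is the product of the two weights. Let $\rho(\mathbf n)(\mathbb EY)^2$ be the expected number of pairs with profile $\mathbf n$. Summing over colourings of the half-edges gives
$$\mathbb EZ=\mathbb EY\cdot\mathbb E_1w,\qquad \mathbb EZ^2=(\mathbb EY)^2\sum_{\mathbf n}\rho(\mathbf n)\,\mathbb E_{\mathbf n}w.\tag{9}$$
Here $\mathbb E_1$ refers to the coloured model with $r=1$, and $\mathbb E_{\mathbf n}$ to the model with $r=2$ and profile $\mathbf n$. For the same reason, the configuration model biased by $Z$ has the same cycle counts as the model with $r=1$ biased by $w$.

The next lemma is the second-moment calculation for $Y$. The cubic case is in [J, MRRW].

**Lemma 10.** *The non-central profiles contribute $n^{-\omega(1)}$ to $\sum\rho(\mathbf n)$, and*
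$$\sum_{\mathbf n}\rho(\mathbf n)\to\rho_\infty:=\exp\sum_{\ell\ge1}\frac{\chi_\ell(d-1)^2}{2\ell(d-1)^\ell}.$$

*Proof.* Let $P(\mathbf n)$ be the probability that independent uniform kinds have profile $\mathbf n$. In the ordinary and bipartite cases respectively, $\rho(\mathbf n)/P(\mathbf n)$ equals
$$\frac{(dn-1)!!\prod_\tau(N_\tau-1)!!}{((n-1)!!)^{2d}}\qquad\text{and}\qquad\frac{(dm)!\prod_\tau(N_\tau/2)!}{(m!)^{2d}}.$$
Put $D=(d-1)^2$, $f_\tau=N_\tau/n$ and $I=\sum_\tau f_\tau\log(df_\tau)$. By Stirling's formula, both ratios are at most $n^{O(1)}e^{mI}$. For central profiles they are asymptotic to
$$2^{D/2}e^{mI}\qquad\text{and}\qquad(2\pi m)^{D/2}d^{(1-d^2)/2}e^{mI}.\tag{10}$$

Let $J$ be the relative entropy of the empirical law of the kinds with respect to the uniform law. In the bipartite case, average this quantity over the two sides. Then $P(\mathbf n)\le e^{-2mJ}$, and Theorem B gives $I\le\beta J$. Non-central profiles have $J=\Omega(n^{-2/3})$. Since $\beta<2$, this proves the first claim.

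For central profiles, Stirling's formula and Pinsker's inequality give
$$\rho(\mathbf n)=O(n^{-v/2})\exp\big(-\Omega(|\mathbf n-\bar{\mathbf n}|^2/n)\big).$$
Here $\bar{\mathbf n}$ is the equal division, and $v$ is the dimension of the lattice of profiles, namely $d!-1$ or $2(d!-1)-D$. So the sum is concentrated on deviations of order $\sqrt n$, where the local central limit theorem applies.

Differences of permutation matrices generate the lattice $\Lambda$ of integer matrices with zero row and column sums. This is the tensor square of the root lattice $A_{d-1}$, so it has rank $D$ and covolume $d^{d-1}$. On its span, a uniform permutation matrix has covariance $(d-1)^{-1}\mathrm{Id}$.

Let $M$ be an integer matrix with row and column sums $t$, and put $\xi_{ij}=(M_{ij}-t/d)/\sqrt t$. For bounded $\xi$, a sum of $t$ independent uniform permutation matrices equals $M$ with probability
$$(1+o(1))\,d^{d-1}\Big(\frac{d-1}{2\pi t}\Big)^{D/2}e^{-(d-1)|\xi|^2/2}.\tag{11}$$
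When $f=M/t$, we also have $tI=d|\xi|^2/2+o(1)$.

In the ordinary case $t=n$, and $M=(N_\tau)$ must have even entries. So it ranges over a coset of $2\Lambda$, which has index $2^D$ in $\Lambda$. By (10) and (11), the sum tends to
$$2^{D/2}\,2^{-D}\Big(\frac{d-1}{d-1-d/2}\Big)^{D/2}=\Big(\frac{d-1}{d-2}\Big)^{D/2}=\rho_\infty.$$
In the bipartite case $t=m$, and both sides must produce the same matrix, so (11) is squared. The sum tends to
$$d^{(1-d^2)/2}\,d^{d-1}(d-1)^{D/2}\Big(\frac{d-1}{d-2}\Big)^{D/2}=\Big(\frac{(d-1)^2}{d(d-2)}\Big)^{D/2}=\rho_\infty.\qquad∎$$

Write $\psi_1$ and $\psi(\mathbf n)$ for the parity factors with $r=1$ and $r=2$.

**Lemma 11.** *The factor $\psi_1$ is a positive constant, and $\sum_{\mathbf n}\rho(\mathbf n)\psi(\mathbf n)\to\psi_1^2\rho_\infty$.*

*Proof.* Only the bipartite case needs proof. For $r=1$, the space $V$ is the cut space $V_1=\{\partial A:A\subseteq[d]\}$ of $K_d$. Triangles span the cycle space, so the solutions of (1) modulo 2 form one coset of $V_1$. This coset contains both $z(G)$ and $c=(c_{ij})$. Hence $\psi_1=2^{\binom d2-(d-1)}$.

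For $r=2$, we have $z(G)\in(c,c)+V_1\times V_1$ and
$$V=\{(\partial A,\partial A'):|A|\equiv|A'|\pmod 2\}.$$
If $d$ is odd, then $V=V_1\times V_1$, so $\psi(\mathbf n)=\psi_1^2$ for every profile.

If $d$ is even, then $V$ has index two in $V_1\times V_1$. So $\psi(\mathbf n)$ is $2\psi_1^2$ or $0$, according to which coset the profile determines. We exhibit a fixed translation of profiles that changes the coset.

Identify the first three colours with $\mathbb Z_3$. Take three left vertices $v_t$, for $t\in\mathbb Z_3$, whose kinds are $i\mapsto i+t$ on these colours and the identity on the others. For $i,j\in\mathbb Z_3$, move the half-edge of type $(i,j)$ from $v_{j-i}$ to $v_{j+i}$, keeping its partner. The three kinds become $i\mapsto t-i$. This translates $\mathbf n$ to a profile $\mathbf n'$ with the same $N_\tau$.

For fixed $i$, the move permutes the three vertices by a rotation. For fixed $j$, it permutes them by a transposition. So it changes the signs of exactly the first three matchings of the second colouring. Thus $z(G)$ changes by $(0,\partial\{1,2,3\})$, which is not in $V$ because $d$ is even.

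It follows that $\psi(\mathbf n)+\psi(\mathbf n')=2\psi_1^2$. For central profiles, $\rho(\mathbf n')/\rho(\mathbf n)=P(\mathbf n')/P(\mathbf n)=1+O(n^{-1/3})$. Averaging the sum with its translate and applying Lemma 10 finishes the proof. ∎

*Proof of Theorems 1 and 2.* Since $w\le1$ and $\mathbb E_1w\ge n^{-O(1)}$, non-central profiles are negligible in (9). Proposition 4 and Lemma 11 give
$$\mathbb EZ^2/(\mathbb EZ)^2\to\kappa_2\rho_\infty.$$
For every $\ell$,
$$\big(a_\ell-b_\ell-(d-1)^\ell\big)^2=(d-1)^2+b_\ell\big(b_\ell-2(d-1)\big).$$
Consequently
$$\kappa_2\rho_\infty=\exp\sum_\ell\frac{(\lambda^*_\ell-\lambda_\ell)^2}{\lambda_\ell}<\infty.$$
The second part of Proposition 4 supplies the remaining hypothesis of Theorem A.

Among the lengths in use, $\lambda_\ell^*=0$ only for $\ell\le2$, because every longer cycle has a proper edge-colouring with at least three colours. The event that the graph is simple has probability bounded away from zero. Conditioned on it, $Z/\mathbb EZ$ therefore converges in distribution to an almost surely positive limit. In particular $Z>0$ a.a.s., which proves Theorem 2.

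When all $c_{ij}=1$, the variable $Z$ counts the ordered perfect 1-factorisations. In the ordinary case, (9) and Theorem 3 give
$$\mathbb EZ=\frac{(d!)^n((n-1)!!)^d}{(dn-1)!!}\,\mathbb E_1w\sim2^{(d-1)/2}\Big(\frac{d!}{d^{d/2}}\Big)^n\Big(\frac\pi{2n}\Big)^{d(d-1)/4}.$$
This proves Theorem 1. ∎
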